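\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\begin{document}

\title{Trisections that meet only after doubling the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two trisections of a closed oriented $4$-manifold have a common stabilization. We show that the number of stabilizations needed is unbounded. For every $n\geq5$ we construct a $4$-manifold with two trisections of minimal genus $3n+5$ that become isotopic after $n$ stabilizations of each sector, but are not even diffeomorphic if some sector is stabilized fewer times. The trisections are modeled on those of open books whose page is a punctured handlebody. Along the way, we prove that a loop in a trisected $4$-manifold has a unique one-bridge position.
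\end{abstract}

\maketitle

\section{Introduction}

This paper is about how often two trisections of a $4$-manifold have to be stabilized before they agree. We begin with the corresponding question in dimension three.

\subsection{Heegaard splittings}
By the Reidemeister--Singer theorem, two Heegaard splittings of a closed oriented $3$-manifold become isotopic after sufficiently many stabilizations. The \emph{stabilization conjecture} predicted that a single stabilization is enough for splittings of equal genus. It was disproved by Hass, Thompson, and Thurston~\cite{HTT09}, Bachman~\cite{Ba13}, and Johnson~\cite{Jo10}. In particular, there are pairs of genus-$g$ splittings whose smallest common stabilization has genus $2g$~\cite{HTT09}.

\subsection{Trisections}
A \emph{trisection} cuts a closed oriented $4$-manifold into three $4$-dimensional $1$-handlebodies, the \emph{sectors}, which meet along a central surface. Each sector can be stabilized, and this raises the genus of the surface by one. Gay and Kirby~\cite{GK16} proved that any two trisections of a $4$-manifold are isotopic once all three sectors are stabilized often enough. Their proof gives no bound on the number of steps. The \emph{stabilization problem for trisections} asks whether one stabilization of each sector, or at least a universal number of them, suffices for two trisections with the same parameters.

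\subsection{Main result}
We show that no universal number suffices, and we compute the exact number in our examples. A $(g,k)$-trisection has a central surface of genus $g$ and sectors with $k$ $1$-handles each.

\begin{thm}\label{thm:A}
For every $n\geq5$ there is a closed oriented smooth $4$-manifold $W$ with two $(3n+5,n+3)$-trisections $\T$ and $\T'$ such that the following holds.
\begin{enumerate}
\item $\T$ and $\T'$ have minimal genus among all trisections of $W$.
\item If a stabilization of $\T$ is diffeomorphic to a stabilization of $\T'$, then each of the three sectors has been stabilized at least $n$ times.
\item After $n$ stabilizations of each sector, $\T$ and $\T'$ are isotopic.
\end{enumerate}
Thus, with $g=3n+5$, the smallest common stabilization of $\T$ and $\T'$ has genus exactly $2g-5$, both up to isotopy and up to diffeomorphism.
\end{thm}

The diffeomorphism in (2) may reverse the orientation and permute the sectors. Part (3) rests on a uniqueness result for loops. A \emph{bridge loop} in a trisected $4$-manifold consists of one boundary parallel arc in each of the three $3$-dimensional handlebodies of the trisection, see Section~\ref{sec:loops}.

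\begin{thm}\label{thm:B}
Every free homotopy class of loops in a closed oriented trisected $4$-manifold contains a bridge loop, and this bridge loop is unique up to isotopy through bridge loops.
\end{thm}

In Section~\ref{sec:ex} we give examples in every genus $g\geq20$. We also show that the number of stabilizations between any two generating tuples of equal length of a finitely presented group is realized exactly by a pair of trisections.

\subsection{Previous work}
The first inequivalent trisections with equal parameters are due to Islambouli~\cite{Is21}. He distinguished the spun trisections of Meier~\cite{Me18} by the Nielsen classes of their sectors, and our lower bound starts from the same invariant. He also gave non-isotopic trisections that become isotopic after one stabilization of each sector, but not after stabilizing only two sectors. We know of no earlier pair of trisections of a closed $4$-manifold with equal parameters that is proved to need more than one.

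Our trisections come from the construction of Kegel and Schm\"aschke~\cite{KS23}. They trisect an open book by placing three copies of each $1$-handle of the page at three angles, and by recording the monodromy as slides of the feet of these handles. We use this model to write the relators of a group presentation into the monodromy, see Remark~\ref{rem:book}. Diagrams for surgery on loops also appear in work of Aranda and Moeller~\cite{AM19} and of Aranda and Zupan~\cite{AZ25}. The former paper asks whether homotopic loops, decomposed into arcs on the central surface, are related by slides. Theorem~\ref{thm:B} is a statement of this kind. Minimality of the genus follows from an observation of Chu and Tillmann~\cite{CT19}.

Generating tuples that need many stabilizations were found by Evans~\cite{Ev07}, whose tuples are not minimal, and by Kapovich and Weidmann~\cite{KW16}. The shape of our presentation is borrowed from~\cite{KW16}. The theorem proved there concerns Nielsen equivalence only, whereas part (2) of Theorem~\ref{thm:A} requires control of all automorphisms of the group. We therefore give a separate argument. It uses Jacobian matrices as in Lustig and Moriah~\cite{LM93} and, in the spirit of Evans, detects them by the topology of spheres.

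\subsection{Outline and organization of the paper}
A presentation with $k$ generators and $m$ relators gives a $(k+2m,k)$-trisection, by starting with the standard trisection of $\#_kS^1\times S^3$ and performing one surgery for each relator. Theorem~\ref{thm:B} implies that a relator matters only up to conjugation modulo the other relators. So if a group has two generating tuples that differ in $n$ entries, we can pass from one trisection to the other using $n$ stabilizations.

For the lower bound, we arrange that the Jacobian matrix between the two tuples is a map from a sphere to $\GL_{nr}(\C)$ that cannot be deformed into any smaller linear group. On the other hand, $j$ stabilizations only account for a block of size $jr$.

Section~\ref{sec:background} collects the background and contains the proof of Theorem~\ref{thm:B}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:ex} discusses further examples.

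\begin{convention}
Manifolds are smooth, connected, and oriented. Indices of sectors, handlebodies, and the arcs and vertices of bridge loops are read modulo $3$. We write $[p,q]=pqp^{-1}q^{-1}$.
\end{convention}

\section{Background}\label{sec:background}

\subsection{Trisections}
A \emph{$(g;k_0,k_1,k_2)$-trisection} of a closed $4$-manifold $W$ is a decomposition $W=W_0\cup W_1\cup W_2$ with $W_j\cong\natural_{k_j}S^1\times D^3$, such that the $H_j=W_{j-1}\cap W_j$ are handlebodies of genus $g$ with common boundary $\Sigma=W_0\cap W_1\cap W_2$. Then $\partial W_j=H_j\cup H_{j+1}$. We use the following standard facts~\cite{GK16,MSZ16,AGK18}.
\begin{enumerate}[(T1)]
\item Three handlebodies with common boundary $\Sigma$ and $H_j\cup H_{j+1}\cong\#_{k_j}S^1\times S^2$ for all $j$ determine a trisected $4$-manifold. An orientation preserving diffeomorphism between central surfaces that extends over the three handlebodies extends to the trisected $4$-manifolds.
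\item Let $\pi=\pi_1(\Sigma)$ and $N_j=\ker(\pi\to\pi_1(H_j))$. Then $\pi_1(W_j)=\pi/N_jN_{j+1}$ and $\pi_1(W)=\pi/N_0N_1N_2$.
\item We have $\chi(W)=2+g-k_0-k_1-k_2$.
\item \emph{Stabilizing the $j$-th sector} means taking the connected sum with the genus-one trisection of $S^4$ that has $k_j=1$. Its diagram consists of two parallel curves, for $H_j$ and $H_{j+1}$, and a third curve meeting them once. These operations are well defined up to isotopy and commute.
\end{enumerate}
We write $\T^{(n)}$ for the result of stabilizing each sector of $\T$ exactly $n$ times. By (T2) we have $k_j\geq\rk\pi_1(W)$. Hence, by (T3), a $(g,k)$-trisection with $k=\rk\pi_1(W)$ has minimal genus, cf.~\cite{CT19}.

\subsection{Nielsen classes}
Two generating tuples $s$ and $s'$ of a group are \emph{Nielsen equivalent}, written $s\sim s'$, if they are the images of two bases of a free group under one epimorphism. Equivalently, they are related by permuting entries, inverting an entry, and replacing $s_i$ by $s_is_l$ with $l\neq i$. Conjugate generating tuples are Nielsen equivalent, so base points play no role. We write $(s,1^j)$ for $s$ followed by $j$ trivial entries.

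A basis of $\pi_1(W_j)$ maps to a generating tuple of $\pi_1(W)$. Its Nielsen class is the \emph{Nielsen class of the sector} $W_j$~\cite{Is21}.

\begin{lem}\label{lem:nielsen}
Let $\T$ and $\T'$ be $(g,k)$-trisections of $W$ all of whose sectors have Nielsen class $s$ and $s'$, respectively. Suppose that a stabilization of $\T$, in which some sector has been stabilized exactly $j$ times, is diffeomorphic to a stabilization of $\T'$. Then
\[(\alpha(s),1^j)\sim(s',1^j)\]
for some automorphism $\alpha$ of $\pi_1(W)$. If the stabilizations are isotopic, we can take $\alpha=\mathrm{id}$.
\end{lem}

\begin{proof}
By (T2) and (T4), stabilizing a sector adds a trivial entry to its Nielsen class and leaves the other two classes unchanged. The diffeomorphism takes the given sector to a sector with $k+j$ handles, whose class is therefore $(s',1^j)$. Let $\alpha$ be the automorphism induced by the diffeomorphism.
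\end{proof}

\subsection{Loops in bridge position}\label{sec:loops}
A \emph{bridge loop} $t=(t_0,t_1,t_2)$ consists of three distinct \emph{vertices} $p_0,p_1,p_2\in\Sigma$ and boundary parallel arcs $t_j\subset H_j$ from $p_j$ to $p_{j+1}$. It represents the loop $t_0t_1t_2$ in $W$. A \emph{shadow} of $t_j$ is an embedded arc $\sigma_j\subset\Sigma$ that misses $p_{j+2}$ and is isotopic to $t_j$ in $H_j$ relative to its endpoints. Shadows of different arcs may intersect.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a small triangle in $\Sigma$ with vertices $p_j$ and sides $\sigma^\circ_j$, and let $t_j^\circ$ be the arc obtained by pushing $\sigma_j^\circ$ into $H_j$. We use the triangle to identify the groups $\pi_1(\Sigma,p_j)$ with $\pi$. A path in $H_j$ from $p_j$ to $p_{j+1}$ then has a homotopy class in $\pi/N_j$. After an isotopy, every bridge loop has these vertices.

Let $B$ be the pure braid group of $\Sigma$ on the three vertices, and let $B_j$ be the pure braid group on $p_j$ and $p_{j+1}$. The forgetful maps $B\to B_j$, $B\to\pi^3$, and $\varphi_j\colon B_j\to\pi\times\pi$ are surjective. Put $K_j=\ker\varphi_j$.

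Let $\mathcal A_j$ be the set of boundary parallel arcs in $H_j$ from $p_j$ to $p_{j+1}$, up to isotopy relative to the endpoints. The group $B_j$ acts on $\mathcal A_j$ from the right by dragging the endpoints. This action is transitive, since every shadow is isotopic to $\sigma_j^\circ$ once its endpoints may move. A braid with image $(u,u')$ under $\varphi_j$ changes the homotopy class $h$ of an arc to $u^{-1}hu'$. Bridge loops in the same orbit of $B$ on $\mathcal A_0\times\mathcal A_1\times\mathcal A_2$ are isotopic through bridge loops.

First, we claim that homotopic arcs in $\mathcal A_j$ lie in the same $K_j$-orbit. Let $A_j\subset B_j$ be the stabilizer of $t_j^\circ$. Moving the whole of $\sigma_j^\circ$ around a loop $u$ shows that $(u,u)\in\varphi_j(A_j)$. Next, take a curve of a cut system of $H_j$ that misses the triangle. By a finger move, turn it into an embedded loop $\mu$ based at $p_j$ which bounds a disk $\Delta\subset H_j$ with $\Delta\cap t_j^\circ=\{p_j\}$. Dragging $p_j$ along $\mu$ adds a spiral inside $\Delta$ to the arc, and this spiral can be unwound inside $\Delta$. Thus $(\mu,1)\in\varphi_j(A_j)$. These loops $\mu$ normally generate $N_j$, and so $\varphi_j(A_j)$ contains all pairs $(u,u')$ with $uN_j=u'N_j$.

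Now suppose that $t_j^\circ\beta$ and $t_j^\circ\beta'$ are homotopic. Then $\varphi_j(\beta'\beta^{-1})$ is such a pair, so $\beta'=a\kappa\beta$ with $a\in A_j$ and $\kappa\in K_j$. Hence $t_j^\circ\beta'=t_j^\circ\beta\,(\beta^{-1}\kappa\beta)$, which proves the claim.

Secondly, we claim that the image of $B$ in $B_0\times B_1\times B_2$ contains $K_0\times K_1\times K_2$. The group $B_j$ is the fundamental group of the complement of the diagonal in $\Sigma\times\Sigma$. Therefore $K_j$ is normally generated by a meridian of the diagonal, that is, by the braid in which $p_{j+1}$ circles once around $p_j$ near $\sigma_j^\circ$. Regard this braid as an element of $B$ with $p_{j+2}$ at rest. It becomes trivial if $p_j$ or $p_{j+1}$ is forgotten. So its normal closure in $B$ maps onto $K_j$ and maps trivially to the other two factors.

The two claims show that a bridge loop is determined up to isotopy by the homotopy classes $h_j\in\pi/N_j$ of its arcs. All triples of classes occur, since the $\varphi_j$ are surjective. This proves existence.

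For uniqueness, we represent the $h_j$ by elements of $\pi$. Dragging the vertices along loops $u_0,u_1,u_2$ replaces $h_j$ by $u_j^{-1}h_ju_{j+1}$. Taking $(u_0,u_1,u_2)=(1,h_1h_2,h_2)$ turns the triple into $(w,1,1)$ with $w=h_0h_1h_2$. For $\nu\in N_j$, multiplying the $j$-th entry of $(w,1,1)$ by $\nu$ on the right does not change the classes, and the same step then gives $(w\nu,1,1)$. Finally, taking $u_0=u_1=u_2$ conjugates $w$. Hence the bridge loop depends only on the conjugacy class of $w$ in $\pi/N_0N_1N_2=\pi_1(W)$.
\end{proof}

\subsection{Degrees of matrix valued maps}
Fix $\ell\geq1$ and let $Y=S^{2\ell-1}$. A continuous map $f\colon Y\to\GL_m(\C)$ defines a class in $\pi_{2\ell-1}(\GL_\infty(\C))\cong\Z$, which we denote by $\deg f$. It has the following properties~\cite{Bo59,Se53}.
\begin{enumerate}[(D1)]
\item The degree is a homotopy invariant and is additive under products. The degree of a block triangular matrix is the sum of the degrees of its diagonal blocks.
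\item If $m<\ell$, then $\deg f=0$, because $\pi_{2\ell-1}(\GL_m(\C))$ is finite.
\item There is a map $Y\to\GL_\ell(\C)$ of degree one.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}
The proof has four steps.
\begin{enumerate}[(1)]
\item We define surgery on a bridge loop and show that it is a well defined operation on trisections with a spin structure.
\item We associate a trisection to every presentation, and deduce an upper bound for the number of stabilizations.
\item We define a degree for pairs of generating tuples that vanishes if fewer than $n$ stabilizations make them Nielsen equivalent.
\item We construct a group with a pair of degree one, and show that automorphisms do not change this degree.
\end{enumerate}

\subsection{Surgery on a bridge loop}
Let $t$ be a bridge loop in a trisection $\T$ of genus $g$. Choose small disks $D_i\subset\Sigma$ around the vertices and tubular neighborhoods $\nu t_j\subset H_j$ with $\nu t_j\cap\Sigma=D_j\cup D_{j+1}$. Let $\Sigma^\circ$ be the complement of the interiors of the three disks. Gluing in a pair of pants $Q$ gives an oriented surface
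\[\Sigma^t=\Sigma^\circ\cup Q\]
of genus $g+2$.

If we compress $\Sigma^t$ along $\partial D_{j+2}$, we get the union of $\Sigma\setminus(D_j\cup D_{j+1})$ and an annulus. The boundary of the handlebody $H_j\setminus\nu t_j$ has the same description. We identify these two surfaces by a diffeomorphism that is the identity outside the annuli. Then $H_j\setminus\nu t_j$ and the trace of the compression form a handlebody $H_j^t$ with boundary $\Sigma^t$. If $\sigma_j$ is a shadow of $t_j$, then a cut system for $H_j^t$ consists of
\begin{enumerate}[(i)]
\item the curve $\partial D_{j+2}$,
\item a curve $c_j$, formed by $\sigma_j\cap\Sigma^\circ$ and an arc in $Q$, and
\item a cut system for $H_j$ that misses $\sigma_j$ and the three disks.
\end{enumerate}
The identification of the annuli is unique up to twisting. After choosing an origin, it is recorded by an integer $f_j$. Let $\tau_i$ be the right-handed Dehn twist along a curve in $Q$ parallel to $\partial D_i$. Each of $\tau_j$ and $\tau_{j+1}$ raises $f_j$ by one, while $\tau_{j+2}$ preserves $H_j^t$.

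\begin{lem}\label{lem:groups}
For any $f_0,f_1,f_2$, the handlebodies $H_j^t$ determine a trisection $\T^t$ of a closed $4$-manifold $W^t$, of genus $g+2$ and with the same $k_j$ as $\T$. The inclusions of $\Sigma^\circ$ induce isomorphisms
\[\pi_1(W_j)\cong\pi_1(W_j^t)\qquad\text{and}\qquad\pi_1(W)/\langle\!\langle t\rangle\!\rangle\cong\pi_1(W^t).\]
\end{lem}

\begin{proof}
In $H_j^t\cup H_{j+1}^t$ two of the curves $\partial D_i$ bound disks, and so the third is nullhomotopic as well. Attaching disks to $\Sigma^t$ along all three curves gives the union of $\Sigma$ with a $2$-sphere that meets it in the three disks. On the level of fundamental groups, this is $\Sigma$ with a tripod attached at $p_0,p_1,p_2$. The curve $c_j$ gives the relation that $\sigma_j$ equals the path from $p_j$ to $p_{j+1}$ in the tripod. Any two of these relations eliminate the two free generators coming from the tripod. The third then says that $\sigma_0\sigma_1\sigma_2=1$. The curves in (iii) normally generate $N_j$.

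It follows that $\pi_1(H_j^t\cup H_{j+1}^t)=\pi/N_jN_{j+1}$, which is free of rank $k_j$. By the prime decomposition and the Poincar\'e conjecture~\cite{He76,MT07}, a closed orientable $3$-manifold with this fundamental group is $\#_{k_j}S^1\times S^2$. So (T1) applies, and the same computation gives $\pi_1(W^t)$.
\end{proof}

We fix the twisting by a spin structure. A \emph{spin structure} on $\T$ is a function $q\colon H_1(\Sigma;\Z/2)\to\Z/2$ with $q(x+y)=q(x)+q(y)+x\cdot y$ that vanishes on cut systems of all three handlebodies. It then vanishes on their spans, so the choice of cut systems is irrelevant. The Dehn twist along a curve $d$ with $q(d)=0$ changes $q$ to
\begin{equation}\label{eq:twist}
x\longmapsto q(x)+x\cdot d.
\end{equation}
A \emph{spin surgery} of $(\T,q)$ along $t$ is a choice of $f_0,f_1,f_2$ together with a spin structure on $\T^t$ that agrees with $q$ on curves in $\Sigma^\circ$.

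\begin{lem}\label{lem:spin}
Spin surgeries along $t$ exist, and any two of them differ by a product of the twists $\tau_i^{\pm1}$.
\end{lem}

\begin{proof}
The group $H_1(\Sigma^\circ;\Z/2)$ embeds in $H_1(\Sigma^t;\Z/2)$ as the annihilator of the classes $\partial D_i$. So there are quadratic functions $q'$ on $H_1(\Sigma^t;\Z/2)$ that agree with $q$ on $\Sigma^\circ$, and any two of them differ by intersection with a sum of such classes. By~\eqref{eq:twist}, the twists $\tau_i$ permute them transitively.

Fix $q'$. It vanishes on the curves in (i) and (iii), and $q'(c_j)$ changes whenever $f_j$ changes by one. Hence $q'$ is a spin structure on $\T^t$ precisely when each $f_j$ has a prescribed parity. The map $\tau_j\tau_{j+1}\tau_{j+2}^{-1}$ adds $2$ to $f_j$ and does not change the other two integers. It preserves $q'$, because the sum of the three curves $\partial D_i$ is nullhomologous. So any two admissible choices are related by twists.
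\end{proof}

Let $F$ be a free group. A \emph{marked trisection} is a trisection with a spin structure and an epimorphism $F\to\pi_1(W)$, the latter up to conjugation. We write $\cong$ for a diffeomorphism as in (T1) that respects this data. For $w\in F$, let $\T_w$ be a spin surgery along a bridge loop representing the image of $w$. It inherits a marking by Lemma~\ref{lem:groups}.

\begin{prop}\label{prop:surgery}
Up to $\cong$, the marked trisection $\T_w$ depends only on $\T$ and on the conjugacy class of the image of $w$ in $\pi_1(W)$. Moreover, $(\T_w)_{w'}\cong(\T_{w'})_w$.
\end{prop}

\begin{proof}
Let $t$ and $t'$ be bridge loops in the given class. By Theorem~\ref{thm:B} and isotopy extension, an isotopy of $\Sigma$ that extends over the three handlebodies takes $t$ to $t'$. We may assume that it also matches the tubular neighborhoods. Its final map preserves the spin structure and the marking, and so it takes a spin surgery along $t$ to a spin surgery along $t'$. The first claim now follows from Lemma~\ref{lem:spin}, since the $\tau_i$ are the identity on $\Sigma^\circ$.

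For the second claim, choose a bridge loop $t$ for $w$ with shadows $\sigma_j$. The surface $\Sigma^\circ\setminus\sigma_j$ is the complement of two disks in $\Sigma$, so its fundamental group surjects onto $\pi$. By dragging endpoints in these surfaces, we find a bridge loop $t'$ for $w'$ with vertices away from all $\sigma_j$ and with shadows $\sigma_j'\subset\Sigma^\circ\setminus\sigma_j$. Surgery in either order gives $\Sigma$ with six disks replaced by two pairs of pants. In either order, the $j$-th cut system consists of
\[\partial D_{j+2},\quad\partial D'_{j+2},\quad c_j,\quad c'_j\]
and a cut system for $H_j$ that misses $\sigma_j$, $\sigma_j'$, and the six disks.

Perform spin surgeries first along $t$ and then along $t'$. The resulting quadratic function vanishes on the curves $\partial D_i$. Hence it induces a quadratic function on $\Sigma^{t'}$, which vanishes on the cut systems of $\T^{t'}$ and agrees with $q$ away from the disks. So the same marked trisection also arises from spin surgeries in the opposite order.
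\end{proof}

\subsection{The trisection of a presentation}
Let $F$ be free of rank $k$ and let $H$ be a handlebody of genus $k$. Three copies of $H$ give a $(k,k)$-trisection of $\#_kS^1\times S^3$. We choose a spin structure and an isomorphism $F\to\pi_1(H)$, and denote the marked trisection by $\T_F$. It does not depend on these choices. Indeed, every automorphism of $\pi_1(H)$ is induced by sliding, inverting, and exchanging handles. Twists along the disks of a cut system act trivially on $\pi_1(H)$, and by~\eqref{eq:twist} they act transitively on the spin structures.

For a presentation $P=\langle F\mid w_1,\dots,w_m\rangle$ we define
\[\T(P)=(\cdots(\T_F)_{w_1}\cdots)_{w_m}.\]
Here $F$ has no preferred basis, and relators may be trivial or repeated. By Lemma~\ref{lem:groups}, $\T(P)$ is a $(k+2m,k)$-trisection of a closed $4$-manifold $W(P)$, and $\pi_1(W(P))$ is the group presented by $P$. The Nielsen class of each sector is the image of a basis of $F$.

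\begin{rem}\label{rem:book}
Consider an open book whose page is $H$ with $m$ open balls removed, and whose monodromy pushes the $i$-th ball along $w_i$, composed with suitable twists along the boundary spheres. In the construction of~\cite{KS23}, each sphere is joined to $\partial H$ by a $1$-handle, and this handle is replaced by three tubes. The sphere and its tubes form our pair of pants $Q$. The curves of their diagram are the curves (i)--(iii) above, where two shadows are short and the third follows the slide of the foot. This is the origin of $\T(P)$. The proofs only use the definition given here.
\end{rem}

Let $P^{(n)}$ be obtained from $P$ by adding free generators $y_1,\dots,y_n$ and the relators $y_1,\dots,y_n$.

\begin{prop}\label{prop:moves}
The following moves on $P$ do not change $\T(P)$ up to $\cong$:
\begin{enumerate}[(a)]
\item permuting the relators, and
\item replacing $w_i$ by an element that is conjugate to it in $\langle F\mid w_l,\ l\neq i\rangle$.
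\end{enumerate}
Moreover, $\T(P^{(n)})$ is diffeomorphic to $\T(P)^{(n)}$, compatibly with the identifications of the fundamental groups.
\end{prop}

\begin{proof}
Invariance under (a) is the second part of Proposition~\ref{prop:surgery}. For (b), put $w_i$ last and use the first part.

For the last statement we may assume that $n=1$. The trisection $\T_{F*\langle y\rangle}$ is the connected sum of $\T_F$ and $\T_{\langle y\rangle}$, and each bridge loop can be chosen in one of the summands. Thus $\T(P^{(1)})$ is the connected sum of $\T(P)$ and $\T(\langle y\mid y\rangle)$, and it remains to identify the latter.

Let $H$ be a solid torus. We cut a longitude representing $y$ into three shadows $\sigma_0,\sigma_1,\sigma_2$, and close them up by disjoint arcs in $Q$. The resulting curves $c_0,c_1,c_2$ are disjoint. Let $\mu_i\subset\Sigma^\circ$ be a meridian of $H$ that crosses the longitude once, in $\sigma_i$. Then $(\partial D_{j+2},c_j,\mu_{j+1})$ is a cut system for $H_j^t$. The curves $\partial D_{j+2}$, $\mu_{j+1}$, $\mu_{j+2}$ bound a pair of pants disjoint from $c_j$, so a handle slide gives the cut system
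\[(c_j,\mu_{j+1},\mu_{j+2}).\]
The curves $c_i$ and $\mu_i$ meet once, and the three pairs $c_i\cup\mu_i$ are disjoint. Hence this diagram is the connected sum of the three genus-one diagrams from (T4).

Finally, consider the quadratic function that vanishes on all $c_i$ and $\mu_i$. It is a spin structure on this diagram, and it vanishes on the curves $\partial D_i$. So it induces a spin structure on $\T_{\langle y\rangle}$ for which our diagram is a spin surgery. Therefore the diagram represents $\T(\langle y\mid y\rangle)$.
\end{proof}

\begin{cor}\label{cor:upper}
Let $P$ and $P'$ be presentations of a group $G$ on generating tuples $s$ and $s'$. Suppose that $P^{(n)}$ and $P'^{(n)}$ are related by the moves (a) and (b), after identifying their free groups by an isomorphism over $G$. Then $W(P)$ has a trisection $\T'$, diffeomorphic to $\T(P')$ and with all sectors of Nielsen class $s'$, such that $\T'^{(n)}$ is isotopic to $\T(P)^{(n)}$.
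\end{cor}

\begin{proof}
By Proposition~\ref{prop:moves}, there is a diffeomorphism $W(P')\to W(P)$ that takes $\T(P')^{(n)}$ to $\T(P)^{(n)}$ and induces the identity on $G$ up to conjugation. Let $\T'$ be the image of $\T(P')$.
\end{proof}

\begin{ex}\label{ex:swap}
Let $x$ be a tuple of $c$ letters, and let $a$ and $b$ be tuples of $n$ letters. Given a list $\Omega(x,a)$ of $e$ words and further words $u_i(x,b)$ and $v_i(x,a)$, consider
\begin{equation}\label{eq:G}
G=\big\langle x,a,b\ \big|\ \Omega(x,a),\ b_i^{-1}v_i(x,a),\ a_i^{-1}u_i(x,b)\quad(1\leq i\leq n)\big\rangle.
\end{equation}
Eliminating $b$ or $a$ gives the presentations
\begin{align*}
P&=\big\langle x,a\ \big|\ \Omega(x,a),\ a_i^{-1}u_i(x,v(x,a))\big\rangle,\\
P'&=\big\langle x,b\ \big|\ \Omega(x,u(x,b)),\ b_i^{-1}v_i(x,u(x,b))\big\rangle.
\end{align*}
In~\eqref{eq:G}, moves of type (b) let us substitute $v(x,a)$ for $b$ in the last $n$ relators. The elements $y_i=b_i^{-1}v_i(x,a)$ form a basis together with $x$ and $a$, so the result is $P^{(n)}$. In the same way, \eqref{eq:G} is related to $P'^{(n)}$.

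By Corollary~\ref{cor:upper}, the manifold $W(P)$ has two $(3n+c+2e,\,n+c)$-trisections, with Nielsen classes $(x,a)$ and $(x,b)$, that are isotopic after $n$ stabilizations of each sector.
\end{ex}

\subsection{The degree of a pair of tuples}
For the rest of this section we fix
\[n\geq5,\qquad k=n+3,\qquad r=4n+3,\qquad Y=S^{2nr-1}.\]
Degrees are taken with $\ell=nr$. Let $\rho$ be a homomorphism from a group $G$ to the group of continuous maps $Y\to\mathrm U(r)$. For $y\in Y$, let $Z_y$ be the vector space of cocycles for $\rho_y$, that is, of maps $z\colon G\to\C^r$ with
\[z(gh)=z(g)+\rho_y(g)z(h).\]
For a tuple $s$ in $G$ we write $\ev_s(z)=(z(s_1),z(s_2),\dots)$. If $s$ generates $G$, then $\ev_s$ is injective.

We call $\rho$ \emph{full} if $\dim Z_y=kr$ for all $y$. In that case $\rk G\geq k$, and $\ev_s\colon Z_y\to(\C^r)^k$ is an isomorphism for every generating $k$-tuple $s$. Two such tuples give a map
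\[J(s,s')=\ev_{s'}\circ\ev_s^{-1}\colon Y\longrightarrow\GL_{kr}(\C).\]
It is continuous, as one sees by writing $s'$ as words in $s$ and expanding with the cocycle rule. We put $\deg(s,s')=\deg J(s,s')$. By (D1),
\begin{equation}\label{eq:additive}
\deg(s,s'')=\deg(s,s')+\deg(s',s'').
\end{equation}

\begin{lem}\label{lem:degree}
Let $\rho$ be full and let $s,s'$ be generating $k$-tuples. If $(s,1^j)\sim(s',1^j)$ for some $j<n$, then $\deg(s,s')=0$.
\end{lem}

\begin{proof}
We have $z(gh)=z(g)+\rho(g)z(h)$ and $z(g^{-1})=-\rho(g)^{-1}z(g)$. So an elementary Nielsen move multiplies the evaluation map by a constant permutation matrix, by a block elementary matrix, or by a block diagonal matrix with one non-trivial block of size $r$. All of these have degree zero by (D1) and (D2). Hence there is a map $\Phi\colon Y\to\GL_{(k+j)r}(\C)$ of degree zero with
\[\ev_{(s',1^j)}=\Phi\circ\ev_{(s,1^j)}.\]
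Since $z(1)=0$, both evaluation maps have image $(\C^r)^k\oplus0$. Therefore
\[\Phi=\begin{pmatrix}J(s,s')&*\\0&D\end{pmatrix}\]
with $D\colon Y\to\GL_{jr}(\C)$. As $jr<nr$, we get $\deg D=0$ from (D2), and so $\deg(s,s')=0$.
\end{proof}

\subsection{The group}
By (D3) and the Stone--Weierstrass theorem, there is a map $J\colon Y\to\GL_{nr}(\C)$ of degree one whose entries are polynomials over $\Z[\sqrt{-1},\frac12]$ in the $2nr$ real coordinate functions of $Y$. Let $\mathcal F$ be the list of $2nr+3$ functions on $Y$ consisting of these coordinates, $1$, $\sqrt{-1}$, and $1/\det J$. Let $R$ be the ring generated by $\mathcal F$ and $\frac12$. Then $J$ and $J^{-1}$ have entries in $R$. We regard them as $(n\times n)$-matrices with blocks in $M_r(R)$.

\begin{lem}\label{lem:ring}
There is a homomorphism $\rho$ from the free group $F_3$ on $x=(x_1,x_2,x_3)$ to the continuous maps $Y\to\mathrm U(r)$ such that $\rho(\Z F_3)$ contains $M_r(R)$.
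\end{lem}

\begin{proof}
An $(r\times r)$-matrix has $r(r-1)/2=2nr+r$ entries above the diagonal. So there is a Hermitian matrix valued function $\Theta$ on $Y$ that has all $2^{-m}f$, $f\in\mathcal F$, among its entries. Here we take $m\geq4$ so large that $\|\Theta\|<1$ everywhere. Let $\rho(x_1)$ be the permutation matrix of an $r$-cycle, and put
\[\rho(x_2)=\operatorname{diag}(-1,1,\dots,1),\qquad\rho(x_3)=\Theta+\sqrt{-1}\,(1-\Theta^2)^{1/2}.\]
These matrices are unitary. Let $E_{il}$ denote the matrix units. The ring $\rho(\Z F_3)$ contains $1-\rho(x_2)=2E_{11}$, and hence all $2E_{il}$. It also contains $\rho(x_3)+\rho(x_3)^{-1}=2\Theta$. Multiplying $2\Theta$ on both sides by matrices $2E_{il}$, we obtain $2^{3-m}fE_{il}$ for all $f\in\mathcal F$ and all $i,l$. The case $f=1$ gives $\frac12E_{il}$. Consequently the ring contains all $fE_{il}$, and the lemma follows.
\end{proof}

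Choose $(n\times n)$-matrices $\xi$ and $\eta$ over $\Z F_3$ with $\rho(\xi)=J$ and $\rho(\eta)=J^{-1}$. Let $\varepsilon\colon\Z F_3\to\Z$ be the augmentation. We may assume that
\begin{equation}\label{eq:det}
\det\big(\varepsilon(\eta)\varepsilon(\xi)-I\big)\neq0.
\end{equation}
Indeed, pick $\theta\in\Z F_3$ with $\rho(\theta)=\frac12I$. Then $\rho(2\theta-1)=0$, while $\varepsilon(2\theta-1)\neq0$. Adding $p(2\theta-1)I$ to both $\xi$ and $\eta$ turns the determinant into a non-zero polynomial in $p\in\Z$.

For a letter $g$ and $\zeta=\sum_wm_ww\in\Z F_3$, let $g^\zeta$ be the product of the words $wg^{m_w}w^{-1}$ in some order. We define $G$ by~\eqref{eq:G} with
\[v_i=\prod_{l=1}^na_l^{\xi_{il}},\qquad u_i=\prod_{l=1}^nb_l^{\eta_{il}},\]
and with $\Omega$ the single word
\[\omega=[a_1,a_2][a_3,a_4].\]
Setting $\rho(a_i)=\rho(b_i)=I$ extends $\rho$ to $G$. Both $s=(x,a)$ and $s'=(x,b)$ are generating $k$-tuples of $G$.

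\begin{lem}\label{lem:full}
The homomorphism $\rho$ is full, and $\deg(s,s')=1$. In particular, $\rk G=k$.
\end{lem}

\begin{proof}
A cocycle $z$ on the free group on $x,a,b$ can take arbitrary values on the generators. It descends to $G$ if and only if it vanishes on the relators. On $\ker\rho$ the map $z$ is additive, and $z(wgw^{-1})=\rho(w)z(g)$ for $g\in\ker\rho$. So $z(\omega)=0$ holds automatically, and the other relators give the equations
\[\ev_b(z)=J\ev_a(z),\qquad\ev_a(z)=J^{-1}\ev_b(z).\]
These are equivalent to each other. Hence the values of $z$ on $x$ and $a$ are arbitrary, and $J(s,s')$ is the block sum of $I_{3r}$ and $J$.
\end{proof}

\subsection{Automorphisms}
The purpose of the relator $\omega$ is the following lemma.

\begin{lem}\label{lem:aut}
For every automorphism $\alpha$ of $G$ we have $\deg(s,\alpha(s))=0$.
\end{lem}

\begin{proof}
Let $S$ be the closed surface of genus two, and let $h\colon\pi_1(S)\to G$ send the standard generators to $a_1,\dots,a_4$. In the presentation $P$ of Example~\ref{ex:swap}, all exponent sums of $\omega$ vanish. The exponent sums of the $a_l$ in the other $n$ relators form the matrix in~\eqref{eq:det}. Hence the second rational homology of the presentation complex is spanned by the cell $\omega$. This homology surjects onto $H_2(G;\Q)$, and so
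\begin{equation}\label{eq:H2}
\dim H_2(G;\Q)\leq1.
\end{equation}

Fix $y\in Y$. Let $\psi$ be either $h$ or $\alpha\circ h$, and let $g_1,\dots,g_4$ be the images of the standard generators under $\psi$. These are four entries of a generating $k$-tuple. Since $\rho$ is full, the values $z(g_1),\dots,z(g_4)$ of a cocycle $z\in Z_y$ can be prescribed arbitrarily. We expand the equation $z([g_1,g_2][g_3,g_4])=0$ using
\[z([p,q])=\big(1-\rho_y(pqp^{-1})\big)z(p)+\big(\rho_y(p)-\rho_y([p,q])\big)z(q).\]
The coefficient of each $z(g_i)$ must vanish. For $z(g_1)$ this gives $\rho_y(g_2)=I$, and then for $z(g_2)$ it gives $\rho_y(g_1)=I$. In the same way $\rho_y(g_3)=\rho_y(g_4)=I$. Thus $\rho_y\circ\psi$ is trivial.

The Hermitian product on $\C^r$ is invariant under $\rho_y$. So two cocycles have a cup product $z\cup z'\in H^2(G;\C)$, which we evaluate on $\psi_*[S]$. On $S$ the coefficients are constant, and hence up to an overall sign
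\[(z\cup z')(\psi_*[S])=\sum_{i=1,3}\big\langle z(g_i),z'(g_{i+1})\big\rangle-\big\langle z(g_{i+1}),z'(g_i)\big\rangle.\]
As the values on the $g_i$ are arbitrary, this form is non-zero, and its kernel is
\[\{z\in Z_y: z(g_1)=\dots=z(g_4)=0\}.\]
In particular $\psi_*[S]\neq0$ in $H_2(G;\Q)$. By~\eqref{eq:H2}, the two classes $h_*[S]$ and $(\alpha\circ h)_*[S]$ are non-zero multiples of each other, so the two forms have the same kernel.

We conclude that a cocycle vanishes on $a_1,\dots,a_4$ if and only if it vanishes on $\alpha(a_1),\dots,\alpha(a_4)$. This holds for all $y$. Therefore $J(s,\alpha(s))$ is block triangular after reordering the coordinates, with diagonal blocks of sizes $4r$ and $(k-4)r=(n-1)r$. Since $n\geq5$, both sizes are less than $nr$. The degree vanishes by (D1) and (D2).
\end{proof}

\subsection{The two trisections}
We apply Example~\ref{ex:swap} to $G$, with $c=3$ and $e=1$. This gives a closed $4$-manifold $W$ with $\pi_1(W)=G$ and two $(3n+5,n+3)$-trisections $\T$ and $\T'$ that satisfy (3). Their sectors have Nielsen classes $s$ and $s'$, respectively. By Lemma~\ref{lem:full} we have $\rk G=n+3$, so both have minimal genus. This proves (1).

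Suppose that (2) fails. Then Lemma~\ref{lem:nielsen} gives an automorphism $\alpha$ and a number $j<n$ with $(\alpha(s),1^j)\sim(s',1^j)$. By~\eqref{eq:additive} and Lemmas~\ref{lem:aut} and~\ref{lem:degree},
\[\deg(s,s')=\deg(s,\alpha(s))+\deg(\alpha(s),s')=0.\]
This contradicts Lemma~\ref{lem:full}, and Theorem~\ref{thm:A} is proved.\qed

\section{Applications and Examples}\label{sec:ex}

\subsection{Examples in every large genus}
The gap persists under blowing up.

\begin{cor}
For every $g\geq20$ there is a closed $4$-manifold with two trisections of minimal genus $g$ whose smallest common stabilization, up to isotopy or up to diffeomorphism, has genus $g+3\lfloor(g-5)/3\rfloor\geq2g-7$.
\end{cor}

\begin{proof}
Write $g=3n+5+m$ with $n\geq5$ and $0\leq m\leq2$. Take the connected sum of each trisection in Theorem~\ref{thm:A} with $m$ copies of the $(1,0)$-trisection of $\C P^2$. This changes neither the fundamental group nor the Nielsen classes, so the proofs of (1) and (2) apply as before. The $n$-fold stabilizations are still diffeomorphic. After replacing one trisection by its image under such a diffeomorphism, they are isotopic.
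\end{proof}

\subsection{Prescribed Nielsen classes}
Next we show that the lower bound from Lemma~\ref{lem:nielsen} is attained for every pair of tuples.

\begin{prop}\label{prop:realize}
Let $s$ and $s'$ be generating $k$-tuples of a finitely presented group $G$, and let $d$ be minimal with $(s,1^d)\sim(s',1^d)$. Then there is a closed $4$-manifold with fundamental group $G$ and two $(g,k)$-trisections $\T$ and $\T'$, with Nielsen classes $s$ and $s'$, such that $\T^{(j)}$ is isotopic to $\T'^{(j)}$ if and only if $j\geq d$.
\end{prop}

\begin{proof}
Choose a finite presentation of $G$ on the tuple $s$, and let $P$ be obtained from it by adding $d$ trivial relators. By assumption, the free group of $P^{(d)}$ has a basis $(x',y')$ that maps to $(s',1^d)$. The $y_i'$ are consequences of the non-trivial relators of $P^{(d)}$. So moves of type (b) replace the $d$ added relators by $y_1',\dots,y_d'$. Further such moves delete the letters $y_i'$ from all other relators. The result is $P'^{(d)}$ for a presentation $P'$ on the tuple $s'$. Now apply Corollary~\ref{cor:upper} and Lemma~\ref{lem:nielsen}.
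\end{proof}

\subsection{Exact doubling}
If we only ask for isotopy, the constant $5$ in Theorem~\ref{thm:A} can be removed. Kapovich and Weidmann~\cite{KW16} proved that for every $n\geq2$ there is a group $\Gamma$ of rank $n$ with generating $n$-tuples $a$ and $b$ such that $(a,1^{n-1})$ and $(b,1^{n-1})$ are not Nielsen equivalent.

\begin{cor}
For every $n\geq2$ there is a closed $4$-manifold with two $(3n,n)$-trisections of minimal genus whose smallest common stabilization up to isotopy has genus exactly $6n$.
\end{cor}

\begin{proof}
Choose words with $a_i=u_i(b)$ and $b_i=v_i(a)$ in $\Gamma$, and define $G$ by~\eqref{eq:G} with $c=e=0$. Then $G$ surjects onto $\Gamma$. Hence $G$ has rank $n$, and $(a,1^j)$ and $(b,1^j)$ are inequivalent in $G$ for all $j<n$. Example~\ref{ex:swap} gives two $(3n,n)$-trisections that are isotopic after $n$ stabilizations of each sector. By Lemma~\ref{lem:nielsen}, no sector can be stabilized fewer times.
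\end{proof}

\begin{rem}
Any two generating $k$-tuples become Nielsen equivalent after adding $k$ trivial entries. So our method needs fundamental groups of large rank. It leaves open whether the number of stabilizations is bounded for simply connected $4$-manifolds, and whether it is bounded by a function of the genus.
\end{rem}

\end{document}
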